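# A new viable region of the singlet-extended inert doublet model

Claude

*Autonomous unpublished manuscript*

## Abstract

Inert doublet dark matter heavier than the $W$ boson can have the observed abundance if its annihilation amplitudes into gauge bosons cancel. In the minimal model, the coupling needed for this cancellation gives a scattering cross section more than a thousand times the LZ limit. We show that one real singlet, even under the stabilizing symmetry, reopens the mass range from $M_W$ to about 120 GeV, with a 125 GeV Higgs boson and vanishing tree-level scattering on nucleons. The dark matter remains a pure doublet and a single thermal relic. We derive the annihilation amplitudes, construct a potential with a global electroweak minimum, and evaluate five examples that respect perturbative unitarity. We also obtain two bounds valid for any number of singlets: the mechanism fails above the top threshold, and it implies a present annihilation rate of at least $0.9\times10^{-26}\,\mathrm{cm^3/s}$. The main experimental tension is a Higgs diphoton rate 10–13% below its Standard Model value.

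## 1 Introduction

The density of dark matter, $\Omega h^2\simeq0.12$ [1], is close to that of a weakly interacting particle that froze out of the primordial plasma. Searches for such a particle have become very restrictive. The LZ experiment excludes spin-independent cross sections above $2.2\times10^{-48}\,\mathrm{cm^2}$ at 40 GeV, and its limit stays below $5\times10^{-48}\,\mathrm{cm^2}$ for masses near 100 GeV [2].

One of the simplest candidates is the lightest state $H^0$ of a second Higgs doublet that is odd under a $Z_2$ symmetry [3]. Between $M_W$ and about 500 GeV it normally annihilates too efficiently into $W^+W^-$ and $ZZ$. Lopez Honorez and Yaguna [4] showed that Higgs exchange can cancel the gauge contact term, and found a viable region above $M_W$. It required $H^0$ to be lighter than the Higgs boson, and it reached 160 GeV only for Higgs masses above 500 GeV. The Higgs discovery and direct searches have since removed all of it.

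In this paper we show that the cancellation can coexist with a vanishing direct detection amplitude once a real singlet is added. The resulting region covers nearly the whole interval between $M_W$ and the measured Higgs mass. An earlier study of the same model concluded that single-component dark matter is excluded there [5].

Two ingredients are borrowed. The cancellation in annihilation is that of [4]. The cancellation between two mediators at zero momentum transfer is known from pseudo-Goldstone dark matter [6], and momentum-dependent couplings of composite doublets were studied in [7]. Our contribution is to show that both can hold in one renormalizable model with a stable vacuum. Imposing the second also makes the first stationary in energy, which helps it survive thermal averaging.

Sections 2 and 3 present the model and the known viable regions. Section 4 derives the cancellations and gives examples. Section 5 establishes the new region, and Section 6 discusses its detection. We work at leading order in the scalar and electroweak couplings. All predictions are hand evaluations of the displayed formulas.

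## 2 The singlet-extended inert doublet model

The scalars are the Higgs doublet $H_1$, the odd doublet $H_2=(H^+,(H^0+iA^0)/\sqrt2)$, and an even real singlet $S$, defined so that $\langle S\rangle=0$. We write $m=M_{H^0}$ and take $M_{A^0}=M_{H^\pm}=M_\chi>m$. The inputs are $v=246$, $M_h=125$, $M_W=80.4$ and $M_Z=91.2$ GeV.

Let $s_\alpha=\sin\alpha$, $c_\alpha=\cos\alpha$ and $\rho=(|H_1|^2-v^2/2)/v$, and define

$$X_h=c_\alpha\rho-s_\alpha S+\gamma_h|H_2|^2+\frac{\xi S^2}{2M_h^2},\qquad X_\phi=s_\alpha\rho+c_\alpha S+\gamma_\phi|H_2|^2 .$$

We use the following special case of the general renormalizable potential of [5]:

$$\begin{aligned}V={}&\tfrac12M_h^2X_h^2+\tfrac12M_\phi^2X_\phi^2+\left(m^2+\mu S+\lambda_SS^2\right)|H_2|^2\\&+\frac{2\Delta}{v^2}\left[|H_1|^2|H_2|^2-(\mathrm{Re}\,H_1^\dagger H_2)^2\right],\end{aligned}\tag{1}$$

where $\Delta=M_\chi^2-m^2$ and $\lambda_S=\mu^2/(3m^2)$.

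Each of the four terms is non-negative. For the third, this follows from $m^2+\mu S+\lambda_SS^2\ge m^2/4$, and for the fourth from the Cauchy–Schwarz inequality. All four vanish at $|H_1|^2=v^2/2$, $S=H_2=0$. The inert vacuum is therefore a global minimum.

In unitary gauge $\rho=\sigma+\sigma^2/(2v)$, where $\sigma$ is the radial mode of $H_1$. The even mass eigenstates are $h=c_\alpha\sigma-s_\alpha S$ and $\phi=s_\alpha\sigma+c_\alpha S$, with masses $M_h$ and $M_\phi$. They couple to dark matter through $V\supset\frac12(g_hh+g_\phi\phi)(H^0)^2$, with

$$g_h=M_h^2\gamma_h-s_\alpha\mu,\qquad g_\phi=M_\phi^2\gamma_\phi+c_\alpha\mu .\tag{2}$$

In the conventions of [4], the doublet quartic couplings are

$$\begin{gathered}\lambda_1=\frac{c_\alpha^2M_h^2+s_\alpha^2M_\phi^2}{2v^2},\qquad \lambda_2=\frac{M_h^2\gamma_h^2+M_\phi^2\gamma_\phi^2}{2},\\ \lambda_3=\frac{c_\alpha g_h+s_\alpha g_\phi}{v}+\frac{2\Delta}{v^2},\qquad\lambda_4=\lambda_5=-\frac{\Delta}{v^2}.\end{gathered}\tag{3}$$

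The coefficients of $S^2|H_1|^2$, $S^2|H_2|^2$ and $S^4$ are, respectively,

$$\lambda_{1S}=\frac{\xi c_\alpha}{2v},\qquad \lambda_{2S}=\lambda_S+\frac{\xi\gamma_h}{2},\qquad \lambda_{SS}=\frac{\xi^2}{8M_h^2}.$$

As in [4], we demand $|\lambda_i|<4\pi$. We also require the eigenvalues of the high-energy scalar scattering matrix to be below $8\pi$ in modulus. The most restrictive block acts on the normalized gauge-singlet pairs made of $H_1$, $H_2$ and $S$:

$$\Lambda=\begin{pmatrix}6\lambda_1&2\lambda_3+\lambda_4&2\lambda_{1S}\\2\lambda_3+\lambda_4&6\lambda_2&2\lambda_{2S}\\2\lambda_{1S}&2\lambda_{2S}&12\lambda_{SS}\end{pmatrix}.\tag{4}$$

## 3 The known viable regions

In the minimal model with standard freeze-out, $H^0$ can be all of the dark matter for $55\lesssim m\lesssim75$ GeV or $m\gtrsim500$ GeV [8]. Intermediate masses become possible if one adds late decays [9], a second dark matter component [10], or mixing with an odd singlet [11]. These options change either the dark matter itself or its production.

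Extensions of the even sector alone are closer to our work. Models with a second active doublet were found to allow masses somewhat above $M_W$, but under limits that predate LZ [12]. A recent study of direct detection blind spots in such a model considers $m\ge500$ GeV [13]. The singlet extension was studied in [5, 14]. Ref. [5] includes the interference of both mediators in direct detection, but discards $m>M_W$ because of the gauge contact term. We know of no earlier construction that combines the two cancellations.

## 4 Cancellations in the $m>M_W$ regime

### 4.1 Analytical results

**The amplitudes.** Allow for the moment any number of even singlets. Each mass eigenstate $i$ couples to gauge bosons and fermions with a common factor $\kappa_i$ relative to the Standard Model Higgs. All $s$-channel exchanges into these states then enter through

$$F(s)=v\sum_i\frac{\kappa_ig_i}{s-M_i^2},\qquad R(s)=1+F(s).\tag{5}$$

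Adding the contact, $s$-, $t$- and $u$-channel diagrams of [4] gives, for $V=W,Z$,

$$\mathcal M=\frac{2M_V^2}{v^2}A,\qquad A=\epsilon^*_{3\mu}\epsilon^*_{4\nu}\left[Rg^{\mu\nu}+\frac{2p_1^\mu p_2^\nu}{t-M_\chi^2}+\frac{2p_2^\mu p_1^\nu}{u-M_\chi^2}\right].\tag{6}$$

In the centre-of-mass frame, let $E=\sqrt s/2$, let $p$ and $k$ be the initial and final momenta, and let $\theta$ be the scattering angle. With $D=M_\chi^2+p^2+k^2$, the two denominators are $-(D\mp2pk\cos\theta)$. Their product is $P=D^2-4p^2k^2\cos^2\theta$.

We use polarizations normal to the scattering plane ($\perp$), transverse within it ($\parallel$), and longitudinal, $\epsilon_L=(k,0,0,\pm E)/M_V$. The nonzero amplitudes are

$$\begin{aligned}A_{\perp\perp}&=-R,\qquad A_{\parallel\parallel}=-R+\frac{4p^2D\sin^2\theta}{P},\\ |A_{\parallel L}|&=|A_{L\parallel}|=\frac{4Ep^2(D-2k^2)|\sin\theta\cos\theta|}{M_VP},\\ M_V^2A_{LL}&=R(E^2+k^2)-\frac{4E^2}{D}\left[k^2+\frac{(D-2k^2)^2}{P}\,p^2\cos^2\theta\right].\end{aligned}\tag{7}$$

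As a check, for $R=1$, $M_\chi=m$ and $M_V\to0$ the longitudinal amplitudes vanish and the others reduce to those of scalar electrodynamics.

Write $s=4m^2(1+\varepsilon)$ and $w=(1+\varepsilon)\,\sigma\mathrm v$, where $\mathrm v=2p/E$. Define

$$\nu=\frac{M_V^2}{m^2},\quad q=1+\varepsilon-\nu,\quad d=\frac{D}{m^2},\quad b=\frac{4\varepsilon}{d},\quad e=(1+\varepsilon)\,b\left(1-\frac{2q}{d}\right)^2 .$$

At all points evaluated below, $P$ differs from $D^2$ by at most about 2%. Setting $P=D^2$ and averaging over angles gives

$$\begin{aligned}w_V=\frac{\delta_Vm^2}{8\pi v^4}\sqrt{\frac{q}{1+\varepsilon}}\,\Big\{&\nu^2\Big(2R^2-\tfrac43Rb+\tfrac8{15}b^2\Big)+\tfrac4{15}\nu be+\tfrac4{45}e^2\\&+\Big[R(2+2\varepsilon-\nu)-\frac{4(1+\varepsilon)q}{d}-\frac e3\Big]^2\Big\},\end{aligned}\tag{8}$$

with $\delta_W=1$, $\delta_Z=1/2$, and $w_V=0$ for $q<0$.

Annihilation into light fermions and gluons follows from the corresponding width $\Gamma_\ell$ of a Standard Model Higgs of mass $\sqrt s$ [15]:

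$$\begin{gathered}w_\ell=(1+\varepsilon)\,\sigma_\ell\,|F|^2,\\ \sigma_\ell=\frac{2\Gamma_\ell(\sqrt s)}{v^2\sqrt s}\simeq\left[0.69+0.21\,\frac{s}{(200\ \mathrm{GeV})^2}\right]10^{-9}\ \mathrm{GeV^{-2}} .\end{gathered}\tag{9}$$

The last expression approximates the $b\bar b$, $gg$, $\tau^+\tau^-$ and $c\bar c$ widths [16] between 160 and 270 GeV. At 200 GeV these are about 3.4, 1.3, 0.4 and 0.2 MeV.

The same function controls scattering on a nucleon $N$. With the form factor $f_N\simeq0.3$ [15],

$$\sigma_{\rm SI}\simeq\frac{f_N^2m_N^4}{4\pi v^4m^2}|F(0)|^2=5.9\times10^{-44}\,\mathrm{cm^2}\left(\frac{100\ \mathrm{GeV}}{m}\right)^2|F(0)|^2 .\tag{10}$$

**The double cancellation.** The relic density needs $F(4m^2)\simeq-1$, while LZ needs $|F(0)|\lesssim0.01$. With the Higgs pole alone, $F(0)=-(4m^2/M_h^2-1)F(4m^2)$. The first condition then implies $|F(0)|\gtrsim0.5$ for $m\ge M_W$, which is why the region of [4] is closed.

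With two poles we can choose

$$g_h=-\frac{aM_h^2}{vc_\alpha},\qquad g_\phi=\frac{aM_\phi^2}{vs_\alpha},\tag{11}$$

where $a$ is free. Since $\kappa_h=c_\alpha$ and $\kappa_\phi=s_\alpha$, this gives

$$F(s)=-\frac{a\,s\,(M_\phi^2-M_h^2)}{(s-M_h^2)(M_\phi^2-s)} .\tag{12}$$

The two exchanges cancel at $s=0$. Between the poles they add, and for $a>0$ both oppose the contact term.

The energy dependence matters too. The longitudinal amplitude multiplies $R$ by a factor of order $s/M_V^2$, so $R$ must stay small over the whole thermal distribution. From (12),

$$\frac{d\ln|F|}{d\ln s}=\frac{s^2-M_h^2M_\phi^2}{(s-M_h^2)(M_\phi^2-s)},\tag{13}$$

which vanishes at $s=M_hM_\phi$. In particular, $a=(M_\phi-M_h)/(M_\phi+M_h)$ produces a double zero:

$$R(s)=-\frac{(s-M_hM_\phi)^2}{(s-M_h^2)(M_\phi^2-s)} .\tag{14}$$

For $m=100$ GeV and $M_\phi=300$ GeV, the slope (13) at threshold is 0.16. With the Higgs pole alone its modulus is 1.64.

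**The $hh$ channel.** For $m$ close to $M_h$, the thermal tail reaches the $hh$ threshold. The vertices that follow from (1) are

$$\begin{aligned}\lambda_{hhh}&=3M_h^2c_\alpha^3/v+3\xi s_\alpha^2,\\ \lambda_{\phi hh}&=s_\alpha c_\alpha^2(M_\phi^2+2M_h^2)/v-2\xi s_\alpha c_\alpha,\\ \lambda_{hhH^0H^0}&=c_\alpha^2(c_\alpha g_h+s_\alpha g_\phi)/v+s_\alpha^2(\xi\gamma_h+2\lambda_S).\end{aligned}$$

Summing the diagrams gives $w_{hh}=\mathcal A^2\sqrt{1-4M_h^2/s}\,/(64\pi m^2)$, with

$$\begin{aligned}\mathcal A={}&\frac{c_\alpha^2(s+2M_h^2)}{v^2}F+2s_\alpha^2\lambda_S-\frac{4g_h^2}{s-2M_h^2}\\&+\xi\left[s_\alpha^2\gamma_h+\frac{3s_\alpha^2g_h}{s-M_h^2}+\frac{2s_\alpha c_\alpha g_\phi}{M_\phi^2-s}\right].\end{aligned}\tag{15}$$

We have dropped the angular dependence of the small $g_h^2$ term. Because $\xi$ does not appear in $F$, it can suppress this channel without affecting the other two cancellations.

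**The relic density.** For $x=m/T$, the standard freeze-out expressions are [17]

$$\begin{gathered}\langle\sigma\mathrm v\rangle=\frac{2x}{K_2^2(x)}\int_0^\infty d\varepsilon\,\sqrt\varepsilon\;w\,K_1\!\left(2x\sqrt{1+\varepsilon}\right),\qquad\sigma_{\rm eff}=x_f\int_{x_f}^\infty\frac{\langle\sigma\mathrm v\rangle}{x^2}\,dx,\\ \Omega h^2\simeq\frac{1.07\times10^9\,\mathrm{GeV^{-1}}\,x_f}{g_*^{1/2}M_{\rm Pl}\,\sigma_{\rm eff}}\simeq\frac{2.1\times10^{-10}\,\mathrm{GeV^{-2}}}{\sigma_{\rm eff}} .\end{gathered}\tag{16}$$

We use $x_f=22$ and $g_*^{1/2}=9.2$, as appropriate for a real scalar near 100 GeV. The observed density corresponds to $\sigma_{\rm eff}\simeq1.75\times10^{-9}\,\mathrm{GeV^{-2}}$. This approximation is usually accurate to about 10%.

Set $y=(\sqrt s-2m)/m$, so that $\varepsilon=y+y^2/4$. Expanding the Bessel functions at large argument gives

$$\langle\sigma\mathrm v\rangle\simeq C(x)\,\frac{2x^{3/2}}{\sqrt\pi}\int_0^\infty dy\,\sqrt y\,e^{-xy}\left(1+\tfrac38y\right)w,\qquad C=\frac{1+3/(16x)}{[1+15/(8x)]^2}.$$

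We replace $C$ by its mean over the $x$ integral, 0.93. That integral can then be done, and with $z=x_fy$ it gives

$$\sigma_{\rm eff}\simeq0.93\int_0^\infty dz\;2\,\mathrm{erfc}(\sqrt z)\left(1+\tfrac38y\right)w .\tag{17}$$

The weight $2\,\mathrm{erfc}\sqrt z$ has moments $\Gamma(n+\frac32)/[(n+1)\Gamma(\frac32)]$. Its three-point Gauss rule, exact through degree five, has nodes $(0.315,1.978,5.742)$ and weights $(0.7555,0.2370,0.0075)$. Away from resonances, therefore,

$$\begin{gathered}\sigma_{\rm eff}\simeq0.706\,w(\varepsilon_1)+0.228\,w(\varepsilon_2)+0.0077\,w(\varepsilon_3),\\ (\varepsilon_1,\varepsilon_2,\varepsilon_3)=(0.0144,\ 0.0919,\ 0.278).\end{gathered}\tag{18}$$

The $\phi$ pole is treated separately. Let $\beta_\phi=(1-4m^2/M_\phi^2)^{1/2}$. The width into dark matter is $\Gamma_{\rm inv}=g_\phi^2\beta_\phi/(32\pi M_\phi)$, and the visible width is $\Gamma_{\rm vis}\simeq s_\alpha^2\Gamma_h^{\rm SM}(M_\phi)$. Inserting a narrow Breit–Wigner peak in (17) gives

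$$\sigma_{\rm res}\simeq\frac{16\pi^2x_f}{m^3\beta_\phi}\,\frac{\Gamma_{\rm inv}\Gamma_{\rm vis}}{\Gamma_{\rm inv}+\Gamma_{\rm vis}}\;\mathrm{erfc}\sqrt{x_f\left(M_\phi/m-2\right)} .\tag{19}$$

A fixed $\phi$ width should not be inserted in (12) near threshold. That width comes mostly from $H^0H^0$ rescattering, which by unitarity multiplies the complete $s$-wave amplitude, contact term included, by a phase. Keeping it only in the propagator generates a spurious $\mathrm{Im}\,R$ of up to 0.1, enough to hide part of the region.

### 4.2 Examples

We take

$$M_\phi=3m,\qquad s_\alpha=0.2,\qquad\mu=g_\phi/3,\qquad\xi=200\ \mathrm{GeV},\tag{20}$$

and trade $a$ for $R_0=R(4m^2)$. With $r=M_h^2/(4m^2)$, equation (12) becomes

$$R=1-\frac{(1-R_0)(1-r)(1+\varepsilon)}{(1-r+\varepsilon)(1-0.8\,\varepsilon)},\qquad a=\frac{5(1-R_0)(1-r)}{9-4r}.\tag{21}$$

A choice of $m$, $M_\chi$ and $R_0$ now fixes the whole potential through (2) and (11). We take $R_0$ slightly positive, to offset the $t$- and $u$-channel terms in $A_{LL}$. Table 1 lists the inputs to (18).

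**Table 1.** Masses are in GeV, and $w$ and $\sigma_{\rm eff}$ in $10^{-9}\,\mathrm{GeV^{-2}}$.

| $m$ | 81 | 90 | 100 | 110 | 120 |
|---|---|---|---|---|---|
| $M_\chi$ | 150 | 250 | 350 | 450 | 500 |
| $R_0$ | 0.03 | 0.06 | 0.07 | 0.07 | 0.09 |
| $R(\varepsilon_1)$ | 0.0388 | 0.0615 | 0.0676 | 0.0655 | 0.0842 |
| $R(\varepsilon_2)$ | 0.0684 | 0.0592 | 0.0476 | 0.0349 | 0.0476 |
| $R(\varepsilon_3)$ | 0.0550 | −0.0052 | −0.0496 | −0.0836 | −0.0826 |
| $(w_W+w_Z)(\varepsilon_1)$ | 0.03 | 0.24 | 0.43 | 0.39 | 0.59 |
| $(w_W+w_Z)(\varepsilon_2)$ | 0.34 | 0.60 | 0.74 | 0.97 | 1.07 |
| $(w_W+w_Z)(\varepsilon_3)$ | 6.9 | 8.2 | 14.2 | 23.3 | 32.3 |
| $w_\ell(\varepsilon_1)$ | 0.78 | 0.77 | 0.80 | 0.84 | 0.85 |
| $w_\ell(\varepsilon_2)$ | 0.80 | 0.85 | 0.91 | 0.98 | 1.01 |
| $w_\ell(\varepsilon_3)$ | 0.99 | 1.17 | 1.35 | 1.52 | 1.61 |
| $\sigma_{\rm eff}$ | 0.89 | 1.11 | 1.36 | 1.50 | 1.75 |
| $\Omega h^2$ | **0.24** | **0.19** | **0.15** | **0.14** | **0.12** |

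Three contributions omitted from the table are negligible.

- **Higgs pairs.** At $m=120$ GeV, equation (15) runs from $\mathcal A=0.04$ at the $hh$ threshold to $-0.06$ at $\varepsilon_3$. This adds about 0.01 to $\sigma_{\rm eff}$. For $m=100$ and 110 GeV the threshold value is $\mathcal A\simeq0.01$. For the lighter examples the threshold lies at $z>17$.
- **The $\phi$ resonance.** It lies at $z=22$, and (19) gives less than $10^{-12}\,\mathrm{GeV^{-2}}$.
- **Coannihilations.** Every column has $x_f(M_\chi-m)/m>18$.

We have treated the gauge bosons as stable. Their widths matter mainly in the first two columns, which have the largest margin, and the contact and $s$-channel terms combine into $R$ off shell as well. We have also assumed kinetic equilibrium. Losing it after freeze-out has little effect, since $w$ changes by less than 10% between $\varepsilon=0$ and $\varepsilon_1$.

## 5 The new viable region

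### 5.1 The relic density constraint

The last example has the observed abundance within the accuracy of (16). The other four are overabundant, in a mass range where a doublet is normally far underabundant.

To bring them to $\Omega h^2=0.12$, lower $M_\phi$ at fixed $m$, $M_\chi$, $R_0$, $s_\alpha$ and $\xi$, keeping (11) and $\mu=g_\phi/3$. Along this path $F(0)$ stays zero and the vacuum stays global.

At $M_\phi=2.4m$, equation (19) gives

$$\sigma_{\rm res}\simeq\frac{0.17}{m^3}\,\frac{\Gamma_{\rm inv}\Gamma_{\rm vis}}{\Gamma_{\rm inv}+\Gamma_{\rm vis}} .$$

The widths $(\Gamma_{\rm inv},\Gamma_{\rm vis})$ range from $(0.70,0.05)$ GeV at $m=81$ GeV to $(3.4,0.29)$ GeV at $m=120$ GeV. Thus $\sigma_{\rm res}>10^{-8}\,\mathrm{GeV^{-2}}$ and $\Omega h^2<0.03$.

By continuity, each of the first four examples reaches $\Omega h^2=0.12$ at some $M_\phi$ between $2.4m$ and $3m$. Interpolating between the columns, we obtain the new region:

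$$M_W\lesssim m\lesssim120\ \mathrm{GeV},\qquad2.4\,m<M_\phi\lesssim3\,m,\qquad F(0)=0 .\tag{22}$$

### 5.2 Couplings along the viable region

Table 2 gives the couplings of the examples, the largest eigenvalue $\Lambda_{\max}$ of (4), and two observables discussed in Section 6.

**Table 2.** Values at $M_\phi=3m$. The present annihilation rate $(\sigma\mathrm v)_0$ is in $10^{-26}\,\mathrm{cm^3/s}$.

| $m$ (GeV) | 81 | 90 | 100 | 110 | 120 |
|---|---|---|---|---|---|
| $a$ | 0.297 | 0.344 | 0.381 | 0.408 | 0.419 |
| $g_\phi$ (GeV) | 356 | 510 | 697 | 904 | 1104 |
| $\lambda_2$ | 0.49 | 0.81 | 1.24 | 1.74 | 2.20 |
| $\lambda_3$ | 0.74 | 2.12 | 4.19 | 6.92 | 8.58 |
| $-\lambda_4=-\lambda_5$ | 0.26 | 0.90 | 1.86 | 3.15 | 3.89 |
| $\lambda_{2S}$ | 0.74 | 1.26 | 1.94 | 2.72 | 3.43 |
| $\Lambda_{\max}$ | 5.4 | 8.3 | 13.0 | 19.1 | 23.7 |
| $(\sigma\mathrm v)_0$ | 0.9 | 1.1 | 1.4 | 1.5 | 1.8 |
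| $\mu_{\gamma\gamma}$ | 0.90 | 0.88 | 0.87 | 0.87 | 0.87 |

In all columns $\lambda_1<0.17$, $\lambda_{1S}=0.40$ and $\lambda_{SS}=0.32$. The eigenvalues outside the block (4) are the remaining ones of the minimal model, together with $2\lambda_{1S}$ and $2\lambda_{2S}$. None exceeds 12.5 in modulus. Every example thus satisfies the bound $8\pi\simeq25.1$. Lowering $M_\phi$ reduces $a$ and does not increase any quartic coupling, so the bound holds along the whole path.

Electroweak precision data are also respected. The inert contribution to $T$ vanishes for $M_{A^0}=M_{H^\pm}$, and its contribution to the oblique parameter $S$ lies between $-5/(72\pi)$ and 0 [3]. The singlet adds

$$\Delta T\simeq-\frac{3s_\alpha^2}{8\pi\cos^2\theta_W}\ln\frac{M_\phi}{M_h},$$

which is below 0.01 in modulus.

### 5.3 How far the mechanism can extend

The endpoint of 120 GeV belongs to our family of examples, which approaches the unitarity limit there. A higher ceiling holds for any number of singlets.

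For positive $A$ and $B$ and any complex $R$, completing the square gives

$$A|R|^2+B|R-1|^2\ge\frac{AB}{A+B}.\tag{23}$$

The amplitude $A_{\perp\perp}$ is proportional to $R$ at every energy, and the $t\bar t$ amplitude is proportional to $F=R-1$. Hence $w$ is at least the left-hand side of (23), with

$$A=\sum_V\frac{\delta_VM_V^4}{8\pi m^2v^4}\sqrt{1-\frac{M_V^2}{m^2}},\qquad B=\frac{3m_t^2}{4\pi v^4}\left(1-\frac{m_t^2}{m^2}\right)^{3/2}.\tag{24}$$

We have used the threshold values, since both coefficients grow with energy.

For $m_t=172.6$ GeV and $175\le m\le500$ GeV, this gives $w>3.2\times10^{-9}\,\mathrm{GeV^{-2}}$. In the absence of coannihilations, $\Omega h^2\lesssim0.08$ throughout this range, whatever the singlet masses and couplings. We leave the interval from 120 to 175 GeV undecided.

### 5.4 Fine-tuning

Two adjustments are needed. First, LZ requires the two terms of $F(0)$, each of size $a\simeq0.3$–$0.4$, to cancel to 2–3%. Second, $a$ must be set to within a few percent. At $m=100$ GeV, for instance, the coefficient of $R^2$ in $w_W+w_Z$ is $2.3\times10^{-7}\,\mathrm{GeV^{-2}}$. Moving $R_0$ by 0.04 from its optimum then uses up the available margin. For $m\gtrsim110$ GeV, $\xi$ must be adjusted as well.

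No symmetry of the full theory protects these relations. Loop corrections to $F(0)$, $R_0$ and $\mathcal A$ can be absorbed in $g_h$, $g_\phi$ and $\xi$. We have not computed the remaining corrections. They could move the upper endpoint, where the couplings are large and the cutoff of the model is low.

## 6 Implications for detection

### 6.1 Collider signals

The Higgs boson has no new decay channel, and its inclusive rate is $c_\alpha^2=0.96$ times the Standard Model one. ATLAS measures $0.990^{+0.053}_{-0.051}$ [18].

The new scalar has a mass of about 195–360 GeV and decays invisibly more than 90% of the time. Its visible rate is below 0.4% of that of a Standard Model Higgs of the same mass. Heavy $ZZ$ searches are sensitive to rates of a few percent [19]. We have not recast searches for $A^0$ and $H^\pm$, whose Drell–Yan production is the same as in the minimal model.

The most sensitive observable is the diphoton rate,

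$$\mu_{\gamma\gamma}\simeq c_\alpha^2\left[1-\frac{A_0}{6.5}\,\frac{\Delta-aM_h^2/(2c_\alpha^2)}{M_\chi^2}\right]^2,\qquad A_0\simeq\frac13+\frac{2M_h^2}{45M_\chi^2}.\tag{25}$$

Here $-6.5$ is the Standard Model loop amplitude and $A_0$ is the scalar loop function. The values in Table 2 are within $2\sigma$ of the ATLAS result, $1.04^{+0.10}_{-0.09}$, but $2.5$–$2.8\sigma$ below the CMS result, $1.12\pm0.09$ [20]. A naive average gives a tension of about $3\sigma$. Most of the deficit comes from the $H^\pm$ loop, and it also affects the known low-mass region when $H^\pm$ is heavy.

This tension can be removed without changing the dark matter calculation, at the price of one more field. Add an odd charged singlet $k^+$ of mass 180 GeV, and replace $X_h$ by $X_h+\gamma_k|k^+|^2$, which keeps the potential non-negative. For $M_h^2\gamma_k\simeq-220$ GeV its loop offsets that of $H^\pm$, giving $\mu_{\gamma\gamma}\gtrsim0.96$. It is too heavy to coannihilate, and a small $H_1H_2k^-$ term lets it decay.

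### 6.2 Indirect detection

The present annihilation rate is $w(0)$, which does not change along the path of Section 5.1. It lies between 0.9 and $1.8\times10^{-26}\,\mathrm{cm^3/s}$, with at least half going into light fermions and gluons. These rates are below the Fermi-LAT dwarf galaxy limit of [21]. For $b\bar b$, that limit is about $2.2\times10^{-26}\,\mathrm{cm^3/s}$ at 100 GeV and grows roughly linearly with mass. We have not applied antiproton limits, which depend on the propagation model.

The signal cannot be tuned away, because cancelling the gauge amplitude forces $|F|\simeq1$. At rest, both transverse amplitudes equal $-R$. Applying (23) to them and to (9) gives, for any number of singlets and $81\le m\le170$ GeV,

$$(\sigma\mathrm v)_0\ge\frac{2A\,\sigma_\ell}{2A+\sigma_\ell}\gtrsim0.9\times10^{-26}\ \mathrm{cm^3/s}.\tag{26}$$

Here we used $2A>1.6\times10^{-8}\,\mathrm{GeV^{-2}}$ and $\sigma_\ell\gtrsim0.82\times10^{-9}\,\mathrm{GeV^{-2}}$. Improving the limit of [21] by a factor of three to four would test the whole region (22).

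### 6.3 Direct detection

At momentum transfers $|t|\sim(100\ \mathrm{MeV})^2$, equation (12) gives $|F(t)|<10^{-6}$, so the tree-level signal is negligible. Loops generate a spin-independent amplitude [22], which displaces the value of $g_h$ at which the total vanishes. Small departures from that value give any cross section up to the present limit. Future null results would increase the required tuning, but would not close the region.

## 7 Conclusions

With one additional real singlet, a pure inert doublet can be the entire thermal dark matter for masses from $M_W$ to about 120 GeV while satisfying the LZ limit. The two even scalars cancel each other in scattering on nucleons. In annihilation they add, and cancel the gauge contact term over the thermal energy range. This restores the mechanism of [4] at the measured Higgs mass, in a range previously regarded as excluded for this model.

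The result is obtained at leading order. It needs two adjustments at the level of a few percent, and in its minimal form it predicts a low diphoton rate. For any number of singlets, the mechanism cannot work above the top threshold, and below that threshold it implies an annihilation rate of at least $0.9\times10^{-26}\,\mathrm{cm^3/s}$. Gamma-ray observations and Higgs measurements can therefore settle whether it is realized.
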